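\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{keywords}{\par\medskip\noindent\textbf{Keywords:}\ }{\par}
\newenvironment{AMS}{\par\medskip\noindent\textbf{2020 Mathematics Subject Classification:}\ }{\par}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbf{G}}
\newcommand{\CH}[1]{\textup{(CH$_{#1}$)}}
\title{Chv\'atal's condition for rainbow Hamiltonicity in graph systems, up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ graphs on the same $n$ vertices. Li, Li, Wang and Wei
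conjectured that they contain a rainbow Hamilton cycle whenever each of them
satisfies Chv\'atal's degree-sequence condition. We prove this up to an
absolute additive constant $C$. It suffices that $n\ge C+3$ and that the degree
sequence $d_1\le\cdots\le d_n$ of each graph satisfies $d_j\ge j+C+1$ or
$d_{n-j-C}\ge n-j$ for all $1\le j<(n-C)/2$. No relation between the graphs is
assumed: they need not share an edge, and each may have its own low-degree
vertices. Under the same condition, $n-1$ graphs contain a rainbow Hamilton
path between any two vertices. The proof combines a closure lemma with two
spare colors and a structure of bounded size that makes one vertex behave as
if it were adjacent to most vertices in most colors.
\end{abstract}

\begin{keywords}
graph system, rainbow Hamilton cycle, degree sequence, Chv\'atal's condition,
P\'osa's condition, absorption
\end{keywords}

\begin{AMS}
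05C45, 05C38, 05C35
\end{AMS}

\section{Introduction}

We work with finite simple graphs on a fixed set $V$ of $n$ vertices, and
$K_V$ denotes the complete graph on $V$. A \emph{graph system} is a sequence
$\G=(G_1,\ldots,G_m)$ of graphs on $V$, called its \emph{members}. The indices
$1,\ldots,m$ are \emph{colors}, and color $c$ is \emph{legal} on a pair $e$ if
$e\in E(G_c)$. A subgraph of $K_V$ is \emph{rainbow} if its edges can be given
distinct legal colors. We write $\deg_c(x)$ for the degree of $x$ in $G_c$. A
\emph{linear forest} is a union of vertex-disjoint paths.

Chv\'atal \cite{Chvatal1972} proved that a graph of order $n\ge3$ with degree
sequence $d_1\le\cdots\le d_n$ is Hamiltonian if, for every $j<n/2$, either
$d_j\ge j+1$ or $d_{n-j}\ge n-j$. His theorem contains those of Dirac, Ore and
P\'osa \cite{Posa1962}. It is also the best monotone criterion of its kind:
a sequence that violates the condition is dominated by the degree sequence of
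a non-Hamiltonian graph.

Which of these criteria remain valid for graph systems? Joos and Kim
\cite{Joos2020} showed that $n$ graphs of minimum degree at least $n/2$ have a
rainbow Hamilton cycle. This confirmed a conjecture stated in
\cite{Aharoni2020}, which Cheng, Wang and Zhao \cite{Cheng2021} had proved
asymptotically. Bradshaw \cite{Bradshaw2021} and Li, Li and Li
\cite{LiLiLi2023} then asked about other conditions, including those of Ore and
P\'osa; see the survey \cite{Survey}.

One line of work imposes conditions that tie the members together. Chen and
Chen \cite{ChenChen2026} studied local conditions of Ore type and of Fan type
\cite{Fan1984}, expressed through the system degree
$\delta(x)=\min_c\deg_c(x)$ and the set $E_\cap$ of edges lying in every
member. Common edges drive their rotation arguments, since such an edge accepts
any color that becomes free. They ask whether a weaker requirement can provide
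the same flexibility.

The other line imposes a classical condition on each member separately. For
Ore's condition the problem was recently settled by Li, Li, Wang and Wei
\cite{LiLiWangWei2026}, by Zhang and You \cite{ZhangYou2026}, and by Ma, Guo,
Liu and Hong \cite{MaGuoLiuHong2026}. The first of these papers ends with the
following conjecture, and proposes P\'osa's condition as a first case.

\begin{conjecture}[{\cite[Conjecture 3.1]{LiLiWangWei2026}}]\label{conj}
Let $n\ge3$. If each of $G_1,\ldots,G_n$ satisfies Chv\'atal's condition, then
$(G_1,\ldots,G_n)$ contains a rainbow Hamilton cycle.
\end{conjecture}

Two features of Ore's condition used in \cite{LiLiWangWei2026} are lost here.
An Ore graph contains more than half of all pairs, so some edge is legal for
most colors, whereas Chv\'atal's condition permits graphs with only about
$3n^2/16$ edges. Moreover, a nonedge may now have a small degree sum, so that a
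Hamilton path cannot in general be closed by one switch.

For an integer $s\ge0$, we say that a graph with degree sequence
$d_1\le\cdots\le d_n$ satisfies \CH{s} if $n\ge s+3$ and
\begin{equation*}
 d_j\ge j+s+1\quad\text{or}\quad d_{n-j-s}\ge n-j
 \qquad\text{for every integer }1\le j<\frac{n-s}{2}.
 \tag{CH$_s$}
\end{equation*}
Thus \CH{0} is Chv\'atal's condition. In general, \CH{s} is its usual
strengthening for Hamilton cycles through $s$ prescribed edges; compare
\cite{Kronk1969,BondyChvatal1976}. Our main result proves
Conjecture~\ref{conj} with $0$ replaced by a constant.

\begin{theorem}[Rainbow Chv\'atal theorem up to a constant]\label{thm:main}
There is an absolute constant $C$ such that, if each of $G_1,\ldots,G_n$
satisfies \CH{C}, then $(G_1,\ldots,G_n)$ contains a rainbow Hamilton cycle.
\end{theorem}

The number of colors is exactly $n$, so every member must be used. Different
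members may satisfy different alternatives of \CH{C}, with unrelated orderings
of the vertices. In particular, $E_\cap$ may be empty and all system degrees
may equal $C+2$. For example, let $V=\mathbb Z_n$ with $n$ large, and let
$G_i$ consist of a clique on $V\setminus\{i\}$ and the edges from $i$ to
$i+1,\ldots,i+C+2$. This adapts an example from \cite{MaGuoLiuHong2026}.

The first alternative alone gives a version of P\'osa's theorem.

\begin{corollary}[P\'osa-type condition]\label{cor:posa}
Let $n\ge C+3$. If the degree sequence of each of $G_1,\ldots,G_n$ satisfies
$d_j\ge j+C+1$ for all $1\le j<(n-C)/2$, then the system contains a rainbow
Hamilton cycle.
\end{corollary}

We prove a stronger statement, in which part of the cycle is prescribed.

\begin{theorem}[Prescribed forests]\label{thm:forest}
There is an absolute constant $C$ with the following property. Let $k\ge1$, let
$F\subseteq K_V$ be a linear forest with $k$ edges, and suppose that each of
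$G_1,\ldots,G_{n-k}$ satisfies \CH{Ck}. Then $K_V$ has a Hamilton cycle
$H\supseteq F$ such that $H-E(F)$ is rainbow.
\end{theorem}

Theorem~\ref{thm:main} follows by letting $F$ be an edge of $G_n$. Letting $F$
be an arbitrary pair gives the next corollary.

\begin{corollary}[Rainbow Hamilton-connectedness]\label{cor:connected}
If each of $G_1,\ldots,G_{n-1}$ satisfies \CH{C}, then every two vertices are
the ends of a rainbow Hamilton path.
\end{corollary}

We do not prove Conjecture~\ref{conj} in its exact form, and our results do not
contain the exact Dirac and Ore theorems cited above. The proof gives
$C=2^{77}$, a value we have not tried to optimize.

The argument follows the absorption scheme of R\"odl, Ruci\'nski and
Szemer\'edi \cite{RRS2006}; color absorbers for graph systems were developed by
Montgomery, M\"uyesser and Pehova \cite{MMP2022}. Chv\'atal's edge-maximal
argument, combined with P\'osa rotations, yields a Hamilton cycle through a
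prescribed forest when there are two colors to spare. We must therefore absorb
two colors over which we have no control, and we may prescribe only boundedly
many edges for this purpose. Boundedly many edges need not meet every member,
so recoloring alone is not enough. Instead we construct \emph{relays}. A relay
allows its root to use the neighbors of all its other vertices, and an
uncolored edge between two suitable roots absorbs any color. In this way relays
take over the role of the common edges in \cite{ChenChen2026}.

The exchange step behind relays is the one underlying the Kelmans operation
\cite{Kelmans1981}, which He, Li and Feng \cite{HeLiFeng2024} applied to rainbow
Hamilton paths. The way relays are grown resembles Woodall's hopping lemma
\cite{Woodall1973}. The main point is that the degree condition makes this
growth geometric, so that a bounded number of steps suffices.

Section~\ref{sec:rotation} collects consequences of \CH{s} and proves the
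closure lemma. Section~\ref{sec:relays} introduces relays, and
Section~\ref{sec:growth} constructs them. Theorem~\ref{thm:forest} is proved in
Section~\ref{sec:proof}, and Section~\ref{sec:concluding} lists open problems.

\section{Rainbow rotation with a prescribed forest}\label{sec:rotation}

\subsection{Degree sequences}

Condition \CH{s} is preserved when edges are added. We also need the following
facts.

\begin{lemma}[Consequences of the degree condition]\label{lem:degrees}
Let $G$ satisfy \CH{s}.
\begin{enumerate}
\item $G$ satisfies \CH{r} for $0\le r\le s$.
\item Every vertex has degree at least $s+2$.
\item At least $(n+s)/2$ vertices have degree at least $(n+s)/2$. In
particular, $|E(G)|\ge n^2/8$.
\item For every integer $t$ with $1\le t<n/4$, at most $4t$ vertices have
degree at most $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to treat $r=s-1$. If $j<(n-s)/2$, each alternative of
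\CH{s} implies the corresponding alternative of \CH{s-1}. The only other case
is $j=(n-s)/2\ge2$. Applying \CH{s} at $j-1$ gives $d_j\ge d_{j-1}\ge j+s$ or
$d_{n-j-s+1}\ge n-j+1$, as required.

For (2), take $j=1$. Either $d_1\ge s+2$, or at least $s+2$ vertices have degree
$n-1$, which again gives $d_1\ge s+2$.

For (3), take $j=\lceil(n-s)/2\rceil-1$. There are $n-j+1$ vertices of degree at
least $j+s+1$, or $j+s+1$ vertices of degree at least $n-j$. Both $j+s+1$ and
$n-j$ are at least $(n+s)/2$.

For (4), apply \CH{0} at $j=2t$. In the first alternative, fewer than $2t$
vertices have degree at most $t$. In the second, there is a set $Z$ of $2t+1$
vertices of degree at least $n-2t$. A vertex of degree at most $t$ lies outside
$Z$ and has at least $t+1$ nonneighbors in $Z$. The number of such vertices is
therefore at most $(2t+1)(2t-1)/(t+1)<4t$.
\end{proof}

\subsection{Closure with two spare colors}

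\begin{lemma}[Closure]\label{lem:closure}
Let $F\subseteq K_V$ be a linear forest with $f$ edges, and let $\G$ be a system
of $n-f+2$ graphs, each satisfying \CH{f}. Then $K_V$ has a Hamilton cycle
$H\supseteq F$ such that $H-E(F)$ is rainbow.
\end{lemma}

\begin{proof}
Take an edge-maximal counterexample. Since $F$ extends to a Hamilton cycle of
$K_V$, some member is not complete. An \emph{admissible path} is a Hamilton path
of $K_V$ containing $F$, together with a rainbow coloring of its other edges.
Such a path leaves exactly three colors unused. For distinct $u,v\in V$ and any
color $c$,
\begin{equation}\label{eq:saturated}
 uv\notin E(G_c)\quad\Longleftrightarrow\quad
 \text{some admissible $u$--$v$ path leaves $c$ unused.}
\end{equation}
The forward implication follows from maximality. The reverse implication holds
because the path could otherwise be closed in color $c$.

Choose a vertex $v$ and a color $b$ with $\deg_b(v)$ as large as possible subject
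to $\deg_b(v)\le n-2$, and write $\deg_b(v)=n-1-h$. Consider all admissible paths
\[
 P=x_1x_2\cdots x_n,\qquad x_1=v,
\]
that leave $b$ unused, together with a second unused color $a$. At least one
exists by \eqref{eq:saturated}. Choose $P$ and $a$ so that $d=\deg_a(x_n)$ is
maximum, and let $c$ be the third unused color. Since $vx_n\notin E(G_a)$, the
choice of $v$ and $b$ gives $d\le n-1-h$. Put $j=d-f$. By
Lemma~\ref{lem:degrees}(2), $j\ge2$.

At least $j$ indices $i$ satisfy $x_ix_n\in E(G_a)$ and $x_ix_{i+1}\notin E(F)$.
For each of them, the path
\[
 x_1\cdots x_i\,x_nx_{n-1}\cdots x_{i+1},
\]
with color $a$ on $x_ix_n$, is admissible and leaves $b$ and $c$ unused. (For
$i=n-1$ we merely recolor the last edge.) Let $X$ be the set of the resulting
ends $x_{i+1}$. By \eqref{eq:saturated}, they are nonneighbors of $v$ in $G_b$,
so $j\le|X|\le h$. By the choice of $P$ and $a$, they have degree at most $d=j+f$
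in $G_c$.

We have $2j+f=j+d\le n-1$, so \CH{f} applies to $G_c$ at $j$, and its first
alternative fails. Hence at least $j+f+1=d+1$ vertices have degree at least
$n-j>\deg_b(v)$ in $G_c$. By the choice of $v$ and $b$, all of them have degree
$n-1$ in $G_c$. A vertex of $X$ has degree at most $d\le n-2$ in $G_c$, so it is
not one of these $d+1$ vertices. But it is adjacent to all of them, a
contradiction.
\end{proof}

\section{Relays}\label{sec:relays}

A set $R\subseteq V$ \emph{reaches} a pair $(x,c)$, where $x$ is a vertex and $c$
is a color, if $x$ has a $G_c$-neighbor in $R$.

A \emph{relay} is a linearly ordered set $R\subseteq V$, whose first vertex is
called the \emph{root}, together with two colored edges at each vertex $w\in R$
other than the root. These edges are the \emph{legs} of $w$. A leg $wx$ of color
$c$ must satisfy the following conditions.
\begin{enumerate}
\item[(R1)] $x\notin R$ and $wx\in E(G_c)$.
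\item[(R2)] $x$ has a $G_c$-neighbor in $R$ that precedes $w$.
\end{enumerate}
Deleting the last vertex of a relay with at least two vertices, together with its
legs, leaves a relay.

The next lemma shows that, on a Hamilton cycle containing the legs, the root may
use any pair reached by $R$.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $R$ be a relay with root $v$. Let $H$ be a Hamilton cycle of $K_V$ that
contains all legs of $R$ and has no edge inside $R$. Give the legs their colors,
and suppose that each of the two edges $vx$ of $H$ has been given a color $c$ such
that $R$ reaches $(x,c)$.

Then there is a Hamilton cycle $H'$ with $H'-R=H-R$ and no edge inside $R$, whose
edges meeting $R$ can be colored legally with the same multiset of colors.
\end{lemma}

\begin{proof}
We use induction on $|R|$. If $R=\{v\}$, the two edges at $v$ are already legally
colored. Otherwise let $w$ be the last vertex of $R$, and put
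$R'=R\setminus\{w\}$. Call an edge $vx$ of color $c$ \emph{deficient} if $R'$
does not reach $(x,c)$. In that case $wx\in E(G_c)$. On the other hand, by (R2),
$R'$ reaches $(y,d)$ whenever $wy$ is a leg of color $d$.

We change the four edges at $v$ and $w$, keeping their colors as a multiset, so
that the edges at $w$ are legally colored and no edge at $v$ is deficient. If
neither edge at $v$ is deficient, nothing is needed. If both are deficient,
interchange $v$ and $w$ on the cycle, letting each of the four edges keep its other
end and its color.

Suppose that exactly one edge $vx$ is deficient, and let $c$ be its color. Orient
$H$ so that $x$ follows $v$. Let $y$ be the predecessor of $w$, and let $d$ be the
color of $yw$. Reversing the segment from $x$ to $y$ replaces
\[
 v\,x\cdots y\,w\cdots v\qquad\text{by}\qquad v\,y\cdots x\,w\cdots v.
\]
Give $vy$ color $d$ and $xw$ color $c$. (If $x=y$, this just interchanges two
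colors.) Then $xw$ is legally colored and $vy$ is not deficient.

In every case the new cycle contains the legs of $R'$, has no edge inside $R$, and
agrees with $H$ on $V\setminus R$. Apply the induction hypothesis to $R'$. This
does not affect the two edges at $w$, and the lemma follows.
\end{proof}

\section{Relays that reach most pairs}\label{sec:growth}

Throughout this section and the next, $k\ge1$,
\begin{equation}\label{eq:parameters}
 M=2^{60}k,\qquad s=100M,\qquad n\ge10^5M,\qquad m=n-k,
\end{equation}
and each of $G_1,\ldots,G_m$ satisfies \CH{s}. A vertex $x$ is \emph{large} in
color $c$ if $\deg_c(x)\ge(n+s)/2$. Two vertices that are both large in color $c$
have at least $s$ common neighbors in $G_c$.

\subsection{Geometric growth}

Let $v$ be a vertex, and let $I$ be the set of colors in which $v$ is large.
Suppose that $|I|\ge m/3$. We define sets $A_1\subseteq A_2\subseteq\cdots$ of
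vertices that can be added to a relay rooted at $v$.

Let $A_1$ consist of the vertices that are large in at least $M$ colors of $I$.
Given $A_t$, put
\[
 N_{t,c}=\{x\in V: x\text{ has at least $M$ neighbors in $A_t$ in the graph }G_c\}.
\]
Say that color $c$ \emph{supports $w$ at stage $t$} if $w$ has at least $M$
neighbors in $N_{t,c}$ in the graph $G_c$. Let $A_{t+1}$ consist of $A_t$ and all
vertices supported at stage $t$ by at least $M$ colors.

\begin{lemma}[Growth]\label{lem:growth}
We have $|V\setminus A_{44}|\le n/400$.
\end{lemma}

\begin{proof}
Put $B_t=V\setminus A_t$ and $b_t=|B_t|$, and suppose that $b_{44}>n/400$. Then
$b_t>250M$ for all $t\le44$.

Count the pairs $(x,c)$ with $c\in I$ and $x$ large in $c$.
Lemma~\ref{lem:degrees}(3) gives $|I|(n+s)/2\le|A_1||I|+nM$. Since $|I|\ge n/4$,
\begin{equation}\label{eq:start}
 |A_1|\ge\frac{n+s}{2}-4M,\qquad b_1\le\frac{n-s}{2}+4M\le\frac n2.
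\end{equation}

Call $w$ \emph{exceptional} for color $c$ if, for some $t\le43$, we have
$w\notin A_{t+1}$ although $c$ supports $w$ at stage $t$. Each vertex is
exceptional for at most $43M$ colors. Hence there is a color $c$ whose set $E$ of
exceptional vertices satisfies
\[
 |E|\le43Mn/m\le44M.
\]
For the rest of the proof, degrees and adjacencies refer to this graph $G_c$. Write
$N_t=N_{t,c}$ and $Y_t=V\setminus N_t$, so that $Y_1\supseteq Y_2\supseteq\cdots$.
The definitions give two facts.
\begin{enumerate}
\item[(a)] Every vertex of $Y_t$ has fewer than $M$ neighbors in $A_t$. In
particular, its degree is less than $b_t+M$.
\item[(b)] For $t\le43$, every vertex of $B_{t+1}\setminus E$ has fewer than $M$
neighbors outside $Y_t$.
\end{enumerate}

\paragraph{Claim 1: the first alternative holds.}
For $2\le t\le44$, fewer than $b_t-50M$ vertices have degree at most $b_t+50M$.

\medskip\noindent\emph{Proof.}
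Put $j=b_t-50M$. By \eqref{eq:start}, $1\le j\le(n-s)/2-46M$, so \CH{s} applies at
$j$. Its first alternative is $d_j\ge b_t+50M+1$, which is the claim.

Suppose that the second alternative holds. Then there is a set $Z$ of $j+s+1>b_t$
vertices, each adjacent to all but at most $j$ vertices of $V$. By
\eqref{eq:start}, $|A_1|-j\ge M$, and hence $Z\subseteq N_1$. Each vertex of $Z$
has at least
\[
 b_t-|E|-j\ge6M
\]
neighbors in $B_t\setminus E$. There are thus at least $6Mb_t$ adjacent pairs in
$Z\times(B_t\setminus E)$. However, $B_t\subseteq B_2$, so by (b) each vertex of
$B_t\setminus E$ has fewer than $M$ neighbors in $Z$. This allows at most $Mb_t$
such pairs, a contradiction.\hfill$\square$

\medskip
Claim~1, together with (a) and $|E|\le44M$, gives the following for $2\le t\le44$.
\begin{enumerate}
\item[(c)] $|Y_t|<b_t$.
\item[(d)] At least $2M$ vertices of $B_t\setminus E$ have degree greater than
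$b_t+M$.
\end{enumerate}

\paragraph{Claim 2: three stages remove a third of the remaining vertices.}
For $2\le t\le41$, we have $b_{t+3}\le\frac23b_t$.

\medskip\noindent\emph{Proof.}
By (d), choose a set $Q\subseteq B_{t+1}\setminus E$ of $2M$ vertices of degree
greater than $b_{t+1}+M$. By (b) and (c), every vertex of $B_{t+2}\setminus E$ has
degree less than $|Y_{t+1}|+M<b_{t+1}+M$. Therefore $Q\subseteq A_{t+2}$.

By (b), each vertex of $Q$ has more than $b_{t+1}$ neighbors in $Y_t$. By (c), it
is then adjacent to all but at most $b_t-b_{t+1}$ vertices of $Y_t$. On the other
hand, $Y_{t+2}\subseteq Y_t$, and by (a) each vertex of $Y_{t+2}$ is adjacent to
fewer than $M$ of the $2M$ vertices of $Q$. Counting the pairs in
$Q\times Y_{t+2}$ that are not edges gives
\[
 M|Y_{t+2}|\le2M(b_t-b_{t+1}).
\]

Finally, (d) provides a vertex of $B_{t+3}\setminus E$ of degree greater than
$b_{t+3}+M$. By (b), its degree is less than $|Y_{t+2}|+M$. Hence
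\[
 b_{t+3}<|Y_{t+2}|\le2(b_t-b_{t+1})\le2(b_t-b_{t+3}),
\]
which proves the claim.\hfill$\square$

\medskip
Applying Claim~2 for $t=2,5,\ldots,41$ yields
\[
 b_{44}\le\Bigl(\frac23\Bigr)^{14}\frac n2<\frac n{400},
\]
contrary to our assumption.
\end{proof}

\subsection{Three disjoint relays}

\begin{proposition}\label{prop:relays}
Let $W\subseteq V$ have at most $2k$ vertices. There are disjoint relays
$R_1,R_2,R_3$ with the following properties, where $U=R_1\cup R_2\cup R_3$.
\begin{enumerate}
\item $U\cap W=\varnothing$ and $|U|\le2^{57}$.
\item The legs have distinct colors. Their outer ends are distinct and lie outside
$U\cup W$.
\item For each $i$, at most $n^2/20$ pairs $(x,c)$ are not reached by $R_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:degrees}(3), the average vertex is large in at least $m/2$
colors. Hence at least $n/4$ vertices are large in at least $m/3$ colors. Choose
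three of them outside $W$, say $v_1,v_2,v_3$, as the roots.

We build the relays one after another. A vertex or color is \emph{fresh} if it has
not yet been selected for any purpose; the vertices of $W$ and the three roots
count as selected from the start. We check at the end that fewer than $M$ vertices
and fewer than $M$ colors are ever selected. Fix a root $v=v_i$, and define $I$,
$A_t$ and $N_{t,c}$ for this root as above.

\medskip\noindent\emph{Reaching most pairs.}
Let $A$ be the set of fresh vertices in $A_{44}$. By Lemma~\ref{lem:degrees}(4)
with $t=\lfloor n/200\rfloor$, at most $n^2/50$ pairs $(x,c)$ satisfy
$\deg_c(x)\le n/200$. For every other pair, Lemma~\ref{lem:growth} shows that $x$
has at least
\[
 \frac n{200}-\frac n{400}-M\ge\frac n{500}
\]
neighbors in $A$ in the graph $G_c$. Choose $2000$ vertices of $A$ independently
and uniformly at random. They fail to reach such a pair with probability at most
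$(1-1/500)^{2000}<1/50$. Consequently, some set $D\subseteq A$ with $|D|\le2000$
reaches all but at most $n^2/25$ pairs. Select the vertices of $D$, and put them
into $R_i$ together with $v$. This ensures (3).

\medskip\noindent\emph{Supplying the legs.}
The \emph{level} of a vertex $w\in R_i\setminus\{v\}$ is the least $t$ with
$w\in A_t$. As long as some such $w$ has fewer than two legs, give it a leg as
follows.
\begin{itemize}
\item Suppose that $w$ has level $1$. Select a fresh color $c\in I$ in which $w$ is
large, and a fresh common neighbor $x$ of $v$ and $w$ in $G_c$.
\item Suppose that $w$ has level $t+1\ge2$. Select a fresh color $c$ that supports
$w$ at stage $t$, then a fresh $G_c$-neighbor $x\in N_{t,c}$ of $w$, and then a
fresh $G_c$-neighbor $w'\in A_t$ of $x$. Add $w'$ to $R_i$.
\end{itemize}
In both cases the new leg is $wx$, with color $c$. Each selection is made from at
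least $M$ candidates, so a fresh one is available.

Each added vertex $w'$ has smaller level than $w$. The process therefore stops, and
each vertex of $D$ accounts for fewer than $2^{44}$ vertices of $R_i$, including
itself. Order $R_i$ with $v$ first and the other vertices by nondecreasing level.
Then (R1) and (R2) hold, and (2) follows from the choice of fresh vertices and
colors.

Altogether $|U|\le3+3\cdot2000\cdot2^{44}\le2^{57}$. At most $3|U|+2k<M$ vertices
and at most $2|U|<M$ colors are selected, as required.
\end{proof}

\section{The Chv\'atal-type theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Take $C=2^{77}$, and define $M$, $s$ and $m$ as in \eqref{eq:parameters}. Condition
\CH{Ck} includes $n\ge Ck+3>10^5M$, and it implies \CH{s} by
Lemma~\ref{lem:degrees}(1). We may assume that $F$ has no isolated vertices. Apply
Proposition~\ref{prop:relays} with $W=V(F)$. We obtain relays $R_1,R_2,R_3$ with
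roots $v_1,v_2,v_3$ and union $U$. Let $\ell\le2|U|$ be the total number of legs.

A \emph{provisional cycle} is a Hamilton cycle of $K_V$ that contains $F$ and all
the legs, together with a partial coloring by distinct colors such that the
following conditions hold.
\begin{enumerate}
\item[(P1)] The uncolored edges are the edges of $F$ and possibly some of
$v_1v_2,v_2v_3$. Uncolored edges of the latter kind are called \emph{gaps}.
\item[(P2)] The legs have their own colors, and every colored edge not incident
with a root is legally colored.
\item[(P3)] If $v_ix$ has color $c$, then $x\notin U$ and $R_i$ reaches $(x,c)$.
\end{enumerate}
Since there are $n-k$ colors, the number of unused colors equals the number of
gaps.

\paragraph{Claim 1: there is a provisional cycle.}
Let $F^*$ consist of $F$, the legs, and the path $v_1v_2v_3$. By
Proposition~\ref{prop:relays}, it is a linear forest, and it has $f=k+\ell+2\le s$
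edges. Exactly $n-k-\ell=n-f+2$ colors do not appear on the legs, and their graphs
satisfy \CH{f}. Lemma~\ref{lem:closure} gives a Hamilton cycle $H\supseteq F^*$
whose remaining edges are rainbow in these colors. Give the legs their own colors,
and leave $v_1v_2$ and $v_2v_3$ as gaps. Then (P1) and (P2) hold.

Every vertex of $U\setminus\{v_1,v_3\}$ has degree two in $F^*$, and
$v_1v_3\notin E(H)$. The colored edges at $v_1$ and $v_3$ therefore end outside
$U$. They are legally colored, so (P3) holds as well.

\paragraph{Claim 2: a gap absorbs any unused color.}
Let $H$ be a provisional cycle with a gap $v_pv_q$, and let $b$ be an unused color.
We show that there is a provisional cycle with one gap fewer. Write
\[
 H=z_1z_2\cdots z_nz_1,\qquad z_1=v_p,\quad z_n=v_q.
\]
Call an index $i\le n-1$ \emph{free} if $z_iz_{i+1}\notin E(F)$ and
$z_i,z_{i+1}\notin U$. For a free index $i$, the edge $z_iz_{i+1}$ has a color,
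which we denote by $c_i$. At most $2|U|+k+1\le M$ indices in $\{1,\ldots,n\}$ are
not free. By Lemma~\ref{lem:degrees}(3), there are at least $n^2/8-Mn$ pairs $i<j$
of free indices with
\begin{equation}\label{eq:b-edge}
 z_iz_j\in E(G_b).
\end{equation}

We want such a pair for which, in addition,
\begin{equation}\label{eq:reached}
 R_q\text{ reaches }(z_{i+1},c_j)
 \qquad\text{and}\qquad
 R_p\text{ reaches }(z_{j+1},c_i).
\end{equation}
The colors $c_i$ are distinct, so the maps $(i,j)\mapsto(z_{i+1},c_j)$ and
$(i,j)\mapsto(z_{j+1},c_i)$ are injective. By Proposition~\ref{prop:relays}(3), at
most $n^2/10$ pairs violate \eqref{eq:reached}. Since $n^2/8-Mn>n^2/10$, some pair
satisfies both \eqref{eq:b-edge} and \eqref{eq:reached}.

Now consider the Hamilton cycle
\[
 z_1\cdots z_i\;z_jz_{j-1}\cdots z_{i+1}\;z_nz_{n-1}\cdots z_{j+1}\;z_1.
\]
It arises from $H$ by deleting $z_iz_{i+1}$, $z_jz_{j+1}$ and the gap $z_nz_1$, and
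adding three edges. Give $z_iz_j$ color $b$, give $z_{i+1}z_n$ color $c_j$, and
give $z_{j+1}z_1$ color $c_i$. (If $j=i+1$, the edge $z_iz_j$ is simply recolored.)
All other edges keep their colors. Because $i$ and $j$ are free, the new cycle
contains $F$ and the legs, and $z_i,z_{i+1},z_j,z_{j+1}\notin U$. By
\eqref{eq:b-edge} and \eqref{eq:reached}, it is provisional, and it has one gap
fewer than $H$.

\paragraph{Completing the cycle.}
Claim~1 and two applications of Claim~2 give a provisional cycle without gaps. It
has no edge inside $U$, and every edge outside $F$ that avoids $U$ is legally
colored. Apply Lemma~\ref{lem:transfer} to $R_1$, $R_2$ and $R_3$ in turn. Each
application makes the edges at one relay legal and uses the same colors on them as
before. It changes neither $F$ nor the edges at the other relays. The final
Hamilton cycle contains $F$, and its remaining edges have distinct legal colors.
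\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

Conjecture~\ref{conj} asks for $C=0$ in Theorem~\ref{thm:main}. It remains open, as
does its special case for P\'osa's condition. The additive constant enters our
argument twice. In Lemma~\ref{lem:closure}, each prescribed edge may block one
rotation. In Section~\ref{sec:growth}, the surplus provides enough choices to make
the legs disjoint. An exact proof along these lines would need relays that can be
rebuilt when a rotation deletes a leg.

Common edges make the constant much smaller. If $|E_\cap|\ge2$, apply
Lemma~\ref{lem:closure} with two common edges as $F$, and give them the two unused
colors. Thus \CH{2} suffices for such systems. It would be interesting to know
whether \CH{2} suffices without common edges.

Two further classical criteria have natural versions for separate members. Do $n$
graphs, each $2$-connected and satisfying Fan's condition, contain a rainbow
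Hamilton cycle? Do $n$ graphs, each with complete Bondy--Chv\'atal closure
\cite{BondyChvatal1976}, contain one? A positive answer to the second question
would imply Conjecture~\ref{conj}. We do not know the answer to either question,
even after the degree thresholds are raised by a constant.

\begin{thebibliography}{99}

\bibitem{Aharoni2020}
R.~Aharoni, M.~DeVos, S.~Gonz\'alez Hermosillo de la Maza, A.~Montejano and
R.~\v{S}\'amal, A rainbow version of Mantel's theorem, \emph{Adv. Comb.} (2020),
Paper No.~2.

\bibitem{BondyChvatal1976}
J.~A. Bondy and V.~Chv\'atal, A method in graph theory, \emph{Discrete Math.} 15
(1976), 111--135.

\bibitem{Bradshaw2021}
P.~Bradshaw, Transversals and bipancyclicity in bipartite graph families,
\emph{Electron. J. Combin.} 28 (2021), P4.25.

\bibitem{ChenChen2026}
A.~Chen and H.~Chen, Local Fan-type obstructions and Ore-type conditions for rainbow
Hamiltonicity in graph systems, arXiv:2610.13977, 2026.

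\bibitem{Cheng2021}
Y.~Cheng, G.~Wang and Y.~Zhao, Rainbow pancyclicity in graph systems,
\emph{Electron. J. Combin.} 28 (2021), P3.24.

\bibitem{Chvatal1972}
V.~Chv\'atal, On Hamilton's ideals, \emph{J. Combin. Theory Ser. B} 12 (1972),
163--168.

\bibitem{Fan1984}
G.-H. Fan, New sufficient conditions for cycles in graphs, \emph{J. Combin. Theory
Ser. B} 37 (1984), 221--227.

\bibitem{HeLiFeng2024}
X.~He, Y.~Li and L.~Feng, Spectral radius and rainbow Hamilton paths of a graph,
\emph{Discrete Math.} 347 (2024), 114128.

\bibitem{Joos2020}
F.~Joos and J.~Kim, On a rainbow version of Dirac's theorem, \emph{Bull. Lond. Math.
Soc.} 52 (2020), 498--504.

\bibitem{Kelmans1981}
A.~K. Kelmans, On graphs with randomly deleted edges, \emph{Acta Math. Acad. Sci.
Hungar.} 37 (1981), 77--88.

\bibitem{Kronk1969}
H.~V. Kronk, A note on $k$-path Hamiltonian graphs, \emph{J. Combin. Theory} 7
(1969), 104--106.

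\bibitem{LiLiLi2023}
L.~Li, P.~Li and X.~Li, Rainbow structures in a collection of graphs with degree
conditions, \emph{J. Graph Theory} 104 (2023), 341--359.

\bibitem{LiLiWangWei2026}
L.~Li, P.~Li, Y.~Wang and L.~Wei, A rainbow version of Ore's theorem,
arXiv:2612.34874, 2026.

\bibitem{MaGuoLiuHong2026}
M.~Ma, B.~Guo, Q.~Liu and Y.~Hong, Rainbow pancyclicity in a graph collection under
Ore's condition, arXiv:2612.38343, 2026.

\bibitem{MMP2022}
R.~Montgomery, A.~M\"uyesser and Y.~Pehova, Transversal factors and spanning trees,
\emph{Adv. Comb.} (2022), Paper No.~3.

\bibitem{Posa1962}
L.~P\'osa, A theorem concerning Hamilton lines, \emph{Magyar Tud. Akad. Mat.
Kutat\'o Int. K\"ozl.} 7 (1962), 225--226.

\bibitem{RRS2006}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for $3$-uniform
hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{Survey}
W.~Sun, G.~Wang and L.~Wei, Transversal structures in graph systems: a survey, in
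\emph{Sum(m)it280}, Bolyai Soc. Math. Stud. 32, Springer, Cham, 2026, 355--384.

\bibitem{Woodall1973}
D.~R. Woodall, The binding number of a graph and its Anderson number, \emph{J.
Combin. Theory Ser. B} 15 (1973), 225--255.

\bibitem{ZhangYou2026}
X.~Zhang and L.~You, Ore-type conditions for rainbow paths in graph collections,
arXiv:2612.37283, 2026.

\end{thebibliography}

\end{document}
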